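\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,cite}

\newtheorem{define}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Secrecy Capacity of the Shared Gaussian MIMO Channel with Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian wiretap channel is studied when the destination may transmit over the channel on which it listens. The case in which the source, the destination and the wiretapper hear the same signal is treated first. Its secrecy capacity is determined exactly, for all powers, all channel matrices and any number of antennas. The optimal inputs are correlated, and a new layered scheme regenerates their correlation from block to block at no cost in rate. A scalar channel with arbitrarily correlated noises, whose source ignores the feedback, is treated next. Its secrecy capacity is determined up to a term that vanishes at high power, and the limit does not depend on the wiretapper's noise. Finally, a closed form is obtained for any number of terminals that share the medium with equal powers.
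\end{abstract}

\section{Introduction}

Wyner~\cite{Wyner} showed that channel noise can replace a secret key, provided that the wiretapper's channel is a degraded version of the destination's. Csisz\'ar and K\"orner~\cite{CK} treated general channels, and Leung-Yan-Cheong and Hellman~\cite{LH} treated the additive white Gaussian noise (AWGN) channel. Maurer~\cite{Maurer} and Ahlswede and Csisz\'ar~\cite{AC} showed that public discussion can create secrecy on channels that have none without it. All these methods fail when the wiretapper hears exactly what the destination hears.

Lai, El Gamal and Poor~\cite{LEP} let the destination transmit over the same noisy channel as the source. On a modulo-additive channel a uniformly random feedback signal hides the message completely, so secrecy costs no rate. They left open the secrecy capacity of the AWGN channel with such feedback, and they asked about multi-user channels. For the Gaussian channel, Tekin and Yener~\cite{TY} analyzed jamming by independent Gaussian noise. Later schemes also exchange keys~\cite{PB,EKYE,HC}. He and Yener~\cite{HY} derived outer bounds, proved constant-gap results, and showed that adapting to the received signals can help. Secrecy is also known to cost nothing when the output is fed back noiselessly and the wiretapper hears only noisy copies~\cite{GBP}. To our knowledge, no exact capacity was known for a Gaussian channel of this kind on which the destination's signal is needed and secrecy has a positive cost.

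We determine the secrecy capacity when all three parties hear one signal, as on a single wire. Here every secret bit must come from encryption over the channel. The result holds for multiple-input multiple-output (MIMO) channels with arbitrary matrices. It shows that the destination should use part of its power to \emph{cancel} the source's signal. Cancellation requires correlated inputs, although the terminals start with independent data. Our scheme maintains this correlation with layered codewords. The channel output raises the correlation between the undecoded layers, and decoding one layer lowers it again. The main step is to prove that these two effects can be balanced exactly at the input covariance that maximizes the upper bound.

The converse uses known tools: the dependence balance argument of Hekstra and Willems~\cite{HW}, which Gohari and Kramer~\cite{GK} developed for key agreement, and the rotation argument of Geng and Nair~\cite{GN}, which Sula, Gastpar and Kramer~\cite{SGK} applied to dependence balance. The scheme borrows the transmission of estimation errors from Ozarow~\cite{Ozarow} and mutual decoding from Cover and Leung~\cite{CL}. Inputs correlated through residual uncertainty also appear in~\cite{VP}. Our contribution is the layered construction and the proof that it meets the bound.

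Section~\ref{sec:model} gives the model. Section~\ref{sec:common} proves the main result and works out the scalar channel. Section~\ref{sec:open} allows arbitrary noises and a source that ignores the feedback. Section~\ref{sec:many} treats many terminals, and Section~\ref{sec:con} lists what remains open.

\section{The Gaussian Channel with Noisy Feedback}\label{sec:model}

The source is terminal 1 and the destination is terminal 2. At time $i$ they send real vectors $X_1(i)$ and $X_2(i)$. Put $X=(X_1,X_2)$ and $H=[H_1\;H_2]$. The two terminals and the wiretapper receive, respectively,
\[
Y_1(i)=HX(i)+N_1(i),\qquad Y_2(i)=HX(i)+N_2(i),\qquad Z(i)=HX(i)+N_e(i).
\]
The noise triple is zero-mean, jointly Gaussian, and independent and identically distributed (i.i.d.) over time. Its three members may be correlated. This is the model of~\cite{LEP} with real addition. The channel has a \emph{common output} if $N_1=N_2=N_e$. We then write $Y$ and $N$, and normalize $N\sim\mathcal N(0,I)$. Logarithms are natural unless bits are specified.

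The message $W$ is uniform on a finite set $\mathcal W$. The terminals have independent private randomness $\Omega_1$ and $\Omega_2$. A code of length $n$ consists of encoders and a decoder,
\[
X_1(i)=f_i(W,\Omega_1,Y_1^{i-1}),\qquad X_2(i)=\Psi_i(\Omega_2,Y_2^{i-1}),\qquad \hat W=d(\Omega_2,Y_2^n),
\]
such that $\frac1n\sum_i\E|X_k(i)|^2\le P_k$ for $k=1,2$. The powers $P_k$ are positive.

\begin{define}
A rate $R$ is achievable if, for every $\epsilon>0$ and all large $n$, some code has $\log|\mathcal W|\ge n(R-\epsilon)$, $\Pr\{\hat W\ne W\}\le\epsilon$ and $I(W;Z^n)\le n\epsilon$.
\end{define}

\begin{define}
The secrecy capacity $C_s^f$ is the supremum of the achievable rates. The open-loop secrecy capacity $C_s^o$ is the supremum over codes in which $f_i$ does not depend on $Y_1^{i-1}$. The destination may adapt in both cases.
\end{define}

Our schemes in fact meet the power constraints with probability one and give $I(W;Z^n)\to0$. They use the following standard result~\cite{CK,Hayashi,BL}. Consider a memoryless channel with a finite input $M$, a legitimate output $\hat M$ and an arbitrary wiretapper output $Z$. Every rate below
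\begin{equation}\label{eq:wiretap}
I(M;\hat M)-I(M;Z)
\end{equation}
is achievable with vanishing error probability and $I(W;Z^n)\to0$. With finitely many legitimate receivers, the same random codes achieve the smallest of the corresponding rates~\cite{LKPS}.

\section{The Wiretap Channel with a Common Output}\label{sec:common}

\subsection{Known Results}

If the destination does not transmit over a common-output channel, the secrecy capacity is zero, even with public discussion~\cite{Maurer,AC}. If it does, the following bounds are known. The lower bound is achieved by independent Gaussian jamming.

\begin{thm}[\cite{TY,HY}]\label{thm:known}
For the scalar common-output channel with $H_1=H_2=1$,
\[
\frac12\log\frac{(1+P_1)(1+P_2)}{1+P_1+P_2}\le C_s^f\le\frac12\log\big(1+\min\{P_1,P_2\}\big).
\]
\end{thm}

\subsection{The Main Result}

For a covariance matrix $K$ of $(X_1,X_2)$, let $K_{1|2}$ and $K_{2|1}$ be the conditional covariances of one Gaussian input given the other. Define
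\begin{equation}\label{eq:FK}
F(K)=\frac12\log\frac{\det(I+H_1K_{1|2}H_1^T)\,\det(I+H_2K_{2|1}H_2^T)}{\det(I+HKH^T)}.
\end{equation}

\begin{thm}\label{thm:main}
The secrecy capacity of the Gaussian MIMO channel with a common output is
\[
C_s^f=\max\{F(K):\ K\succeq0,\ \tr K_{11}\le P_1,\ \tr K_{22}\le P_2\}.
\]
\end{thm}

The proof uses three lemmas. We state the first for $m\ge2$ inputs, since Section~\ref{sec:many} needs it in that form. For $X=(X_1,\dots,X_m)$ and $Y=HX+N$, put
\begin{equation}\label{eq:FX}
F(X)=I(X;Y)-\sum_{k}I(X_k;Y),\qquad p(X)=\big(\E|X_k|^2\big)_{k\le m}.
\end{equation}
Write $F(K)$ and $p(K)$ for their values at $X\sim\mathcal N(0,K)$. For $m=2$ this agrees with~\eqref{eq:FK}. Let $F(X|Q)$ denote~\eqref{eq:FX} with every term conditioned on $Q$, and let
\[
G(P)=\max\{F(K):p(K)\le P\}.
\]
For a vector $\lambda$ with positive entries, let $\cK(\lambda)$ be the set of covariances of the zero-mean Gaussian laws that maximize $F(X)-\lambda\cdot p(X)$ over all laws with finite second moments.

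\begin{lem}\label{lem:gauss}
Let $P$ have positive entries.
\begin{enumerate}
\item If $N$ is independent of $(Q,X)$ and $p(X)\le P$, then $F(X|Q)\le G(P)$.
\item For every $\epsilon>0$ there are $\lambda>0$ and $K\in\cK(\lambda)$ with $p(K)\le P$ and $F(K)\ge G(P)-\epsilon$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Call a positive definite $K$ \emph{regenerable} if $\Lambda=K^{-1}$ satisfies
\begin{equation}\label{eq:regen}
\Lambda=S^T(\Lambda+H^TH)S+D
\end{equation}
for some block diagonal matrices $S$ and $D\succ0$, with one block for each terminal. Observing the output adds $H^TH$ to the precision matrix $\Lambda$. Equation~\eqref{eq:regen} says that operations local to each terminal can then restore $\Lambda$.

\begin{lem}\label{lem:regen}
Let $m=2$ and $0\ne K\in\cK(\lambda)$. Restrict input $k$ to the range of $K_{kk}$, using an orthonormal basis. Then $K$ is regenerable for the restricted channel.
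\end{lem}
\begin{IEEEproof}
The zero input has objective value $0$, so $F(K)\ge\lambda\cdot p(K)>0$. Hence neither $K_{11}$ nor $K_{22}$ vanishes. After the restriction both are invertible, and $K$ is still a maximizer.

Suppose that $K$ is singular. Then some nonzero Gaussian variable $\xi$ is a linear function of $X_1$ and also of $X_2$. Replace $X$ by $X-\E[X|\xi]$. This leaves $K_{1|2}$ and $K_{2|1}$ unchanged, does not increase $\det(I+HKH^T)$, and strictly lowers the total power. That contradicts maximality, so $K\succ0$.

Put $\Lambda=K^{-1}$, $\Lambda'=\Lambda+H^TH$ and $K'=(\Lambda')^{-1}\preceq K$. Since $K_{1|2}=\Lambda_{11}^{-1}$ and $K_{2|1}=\Lambda_{22}^{-1}$,
\[
2F(K)=\phi(\Lambda')-\phi(\Lambda),\qquad \phi(\Lambda)=\log\det\Lambda_{11}+\log\det\Lambda_{22}-\log\det\Lambda .
\]
The gradient of $\phi$ is $-\Delta(\Lambda)$, where $\Delta(\Lambda)=\Lambda^{-1}-\diag(\Lambda_{11}^{-1},\Lambda_{22}^{-1})$. The power term equals $\tr(\Phi\Lambda^{-1})$ with $\Phi=\diag(\lambda_1I,\lambda_2I)$, and its gradient is $-K\Phi K$. Stationarity in $\Lambda$ therefore gives
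\begin{equation}\label{eq:kkt}
\Delta(\Lambda')-\Delta(\Lambda)=2K\Phi K\succ0 .
\end{equation}

Let $B=\Lambda_{11}^{-1/2}\Lambda_{12}\Lambda_{22}^{-1/2}$, with singular values $\mu_1\ge\mu_2\ge\cdots$. These are the canonical correlations of the inputs. Define $B'$ and $\mu_j'$ from $\Lambda'$ in the same way. The matrix $\Delta(\Lambda)-\mu K$ is singular exactly when $1-\mu$ is an eigenvalue of $\left[\begin{smallmatrix}I&B\\B^T&I\end{smallmatrix}\right]$. So the positive generalized eigenvalues of the pair $(\Delta(\Lambda),K)$ are the positive $\mu_j$, with multiplicity, and likewise for the primed pair.

Suppose that $\mu_j>0$. There is a $j$-dimensional subspace on which $x^T\Delta(\Lambda)x\ge\mu_jx^TKx$. For nonzero $x$ in this subspace,~\eqref{eq:kkt} gives
\[
x^T\Delta(\Lambda')x>\mu_jx^TKx\ge\mu_jx^TK'x .
\]
By the Courant--Fischer theorem, $\mu_j'>\mu_j$. Thus the channel strictly raises every nonzero canonical correlation.

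Take singular value decompositions $B=O_1\Sigma O_2^T$ and $B'=O_1'\Sigma'O_2'^T$. Let $E_k$ be the square diagonal matrix, of the size of input $k$, whose $j$th entry is $\sqrt{\mu_j/\mu_j'}$ if $\mu_j>0$ and is zero otherwise. The matrices $\Xi_k=O_k'E_kO_k^T$ have norm less than one, and $\Xi_1^TB'\Xi_2=B$. Put $S_k=(\Lambda'_{kk})^{-1/2}\Xi_k\Lambda_{kk}^{1/2}$. Then
\[
S_1^T\Lambda_{12}'S_2=\Lambda_{12},\qquad S_k^T\Lambda'_{kk}S_k\prec\Lambda_{kk}.
\]
With $S=\diag(S_1,S_2)$, the matrix $D=\Lambda-S^T\Lambda'S$ is therefore block diagonal and positive definite.
\end{IEEEproof}

\begin{lem}\label{lem:code}
Let $m=2$. If $K$ is regenerable and $p(K)\le P$, then $C_s^f\ge F(K)$.
\end{lem}
\begin{IEEEproof}
\emph{Step 1: A layered Gaussian process.} By~\eqref{eq:regen}, $\Lambda-S^T\Lambda S\succ0$, so $S$ has spectral radius less than one. Iterating~\eqref{eq:regen} gives
\[
\Lambda=\Gamma+\sum_{j\ge1}(HS^j)^THS^j,\qquad \Gamma=\sum_{j\ge0}(S^j)^TDS^j .
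\]
The matrix $\Gamma$ is block diagonal, and $\Gamma-S^T\Gamma S=D\succ0$. Hence $\|\Gamma^{1/2}S\Gamma^{-1/2}\|<1$, which also gives $\Gamma^{-1}-S\Gamma^{-1}S^T\succ0$.

Fix $L$. Take independent \emph{layers} $U_b\sim\mathcal N(0,\Gamma^{-1}-S\Gamma^{-1}S^T)$ for $1\le b\le L$, and $U_{L+1}\sim\mathcal N(0,\Gamma^{-1})$. Define, backward in time,
\begin{equation}\label{eq:layers}
A_{L+1}=U_{L+1},\qquad A_b=SA_{b+1}+U_b .
\end{equation}
Each $A_b$ has covariance $\Gamma^{-1}$ and is independent of $U^{b-1}=(U_1,\dots,U_{b-1})$. Write $U_{k,b}$ and $A_{k,b}$ for the components of terminal $k$, and $\mathbf U_k$ for all its layers. As all matrices are block diagonal, $\mathbf U_1$ and $\mathbf U_2$ are independent, and $A_{k,b}$ is a function of $\mathbf U_k$.

In the rest of this step, subscripts $b$ and $t$ denote time. With i.i.d.\ noises $N_b\sim\mathcal N(0,I)$, put
\[
T_b=HA_b+N_b,\qquad X_b=A_b-\E[A_b|U^{b-1},T^{b-1}],\qquad Y_b=HX_b+N_b\qquad(b\le L).
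\]
Given $U^{b-1}$, the vector $T_{b-j}$ equals $HS^jA_b+N_{b-j}$ plus a known term. So $X_b\sim\mathcal N(0,K_b)$, where
\[
K_b^{-1}=\Lambda_b=\Gamma+\sum_{j=1}^{b-1}(HS^j)^THS^j .
\]
In particular, $K_b\to K$.

For $b\le L+1$ define $\rho_{1,b}=I(U_{1,b};T^b|U^{b-1},\mathbf U_2)$, with $T^{L+1}=T^L$. Apply the chain rule to $T^b$, exchange the two sums, and apply it to the layers. This gives
\begin{equation}\label{eq:sumrate}
\sum_{b=1}^{L+1}\rho_{1,b}=\sum_{t=1}^LI(U_{1,t},\dots,U_{1,L+1};T_t|T^{t-1},U^{t-1},\mathbf U_2)=\sum_{t=1}^LI(X_{1,t};Y_t|X_{2,t}).
\end{equation}
For the last equality, note that given $(T^{t-1},U^{t-1},\mathbf U_2)$, the precision of $A_{1,t}$ is $(\Lambda_t)_{11}$, whose inverse is $(K_t)_{1|2}$. Define $\rho_{2,b}$ symmetrically.

\emph{Step 2: The inner code.} Fix $\delta>0$, and take $L$ so large that $\frac1L\sum_bp(K_b)\le(1+\delta/2)P$. We use $L$ blocks of length $\ell$, followed by $\lceil\delta L\ell\rceil$ idle channel uses. For each $(k,b)$, draw a codebook of $\lceil e^{\ell(\rho_{k,b}-\delta)}\rceil$ words of length $\ell$, with i.i.d.\ entries distributed as $U_{k,b}$. Let $\cB$ denote all the codebooks. Terminal $k$ picks one word uniformly from each of its codebooks, and $M_k$ denotes the list of its choices. It computes its part of~\eqref{eq:layers} coordinate by coordinate.

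In block $b$ each terminal sends its component of $X_b$. To form the conditional mean, it uses the layers that it has decoded from the other terminal. After the block it recovers
\[
T_b=Y_b+H\,\E[A_b|U^{b-1},T^{b-1}]
\]
and decodes the other terminal's $b$th layer. After block $L$ it also decodes layer $L+1$. A terminal falls silent if its energy would otherwise exceed $(1+\delta)L\ell P_k$.

Consider the \emph{ideal} system, in which the true layers replace the decoded ones and nobody falls silent. Averaged over $\cB$, its $\ell$ coordinates are i.i.d.\ copies of the process in Step 1, and the unused codewords are independent of them. Each decoder thus faces a memoryless channel with mutual information $\rho_{k,b}$. By the channel coding theorem and the law of large numbers, the probability $\epsilon_\ell$ of any decoding error or energy excess tends to zero as $\ell\to\infty$. Outside this event the real and ideal systems coincide.

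\emph{Step 3: Leakage.} Let $\mathbf Y$ and $\mathbf Y^\circ$ be the real and ideal outputs in the $L$ blocks. Given $(M_1,M_2,\cB)$, each ideal input is a function of earlier outputs. Hence
\[
I(M_1,M_2;\mathbf Y^\circ|\cB)\le\ell\sum_b\big[h(Y_b)-h(N)\big]=\ell\sum_bI(X_b;Y_b).
\]
Conditioning on whether $\mathbf Y=\mathbf Y^\circ$ gives
\[
I(M_1,M_2;\mathbf Y|\cB)\le I(M_1,M_2;\mathbf Y^\circ|\cB)+\log2+\epsilon_\ell H(M_1,M_2),
\]
and the last two terms are $o(\ell)$.

\emph{Step 4: The outer code.} For large $\ell$, Markov's inequality yields fixed codebooks with error probability at most $\sqrt{\epsilon_\ell}$ and with $I(M_1,M_2;\mathbf Y)$ at most $1+\delta$ times its average. The source decodes $M_2$ from $(M_1,\mathbf Y)$, and the destination forms an estimate $\hat M_1$. By Fano's inequality,
\begin{align*}
I(M_1;\hat M_1)-I(M_1;\mathbf Y)&=I(M_1;\hat M_1)+I(M_2;\mathbf Y|M_1)-I(M_1,M_2;\mathbf Y)\\
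&\ge H(M_1)+H(M_2)-I(M_1,M_2;\mathbf Y)-o(\ell)\\
&\ge\ell\sum_{b=1}^L\big[F(K_b)-O(\delta)\big]-o(\ell).
\end{align*}
The last line uses~\eqref{eq:sumrate} for both terminals, and Step 3. Repeating the inner code with fresh choices of $M_2$ creates a memoryless wiretap channel with input $M_1$, to which we apply~\eqref{eq:wiretap}. Let $\ell\to\infty$, then $L\to\infty$, then $\delta\to0$. Since $F$ is continuous at $K\succ0$, the rate tends to $F(K)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For the converse, put $\Theta_1=(W,\Omega_1)$ and $\Theta_2=\Omega_2$. These are independent, and $X_k(i)$ is a function of $(\Theta_k,Y^{i-1})$. Fano's inequality and the secrecy condition give
\begin{align}
nR-o(n)&\le I(W;\Theta_2|Y^n)\le I(\Theta_1;\Theta_2|Y^n)\nonumber\\
&=I(\Theta_1,\Theta_2;Y^n)-I(\Theta_1;Y^n)-I(\Theta_2;Y^n)\le\sum_iF\big(X(i)\big|Y^{i-1}\big).\label{eq:db}
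\end{align}
The last step uses
\[
I(\Theta_1,\Theta_2;Y(i)|Y^{i-1})=I(X(i);Y(i)|Y^{i-1}),\qquad I(\Theta_k;Y(i)|Y^{i-1})\ge I(X_k(i);Y(i)|Y^{i-1}).
\]
Let $Q$ consist of a uniform time index and the earlier outputs. Part 1 of Lemma~\ref{lem:gauss} gives $R\le G(P)$.

For achievability, take $K$ from part 2 of Lemma~\ref{lem:gauss}. If $K\neq0$, Lemmas~\ref{lem:regen} and~\ref{lem:code} give $C_s^f\ge F(K)$, and if $K=0$ this is trivial. Hence $C_s^f\ge G(P)-\epsilon$ for every $\epsilon>0$.
\end{IEEEproof}

The converse shows more. Given all public data $Q$, a channel use raises $I(\Theta_1;\Theta_2|Q)$ by at most $F(X|Q)$, and a public message cannot raise it. A free public channel therefore does not increase the capacity. The same quantity bounds the sum rate when both terminals send jointly confidential messages. Since $F$ treats the terminals symmetrically, time sharing shows that the two-way secrecy capacity region is the triangle $R_1+R_2\le C_s^f$.

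\subsection{The Scalar AWGN Example}

Let all gains equal one. Write
\[
F(X)=I(X;Y|X_k)-\sum_{j\ne k}I(X_j;Y).
\]
For Gaussian $X$, adding independent Gaussian noise to $X_k$ cannot lower the first term or raise the others. So full power is optimal. If the inputs have correlation coefficient $-r$, Theorem~\ref{thm:main} becomes
\begin{equation}\label{eq:scalar}
C_s^f=\max_{0\le r\le1}\ \frac12\log\frac{\big(1+P_1(1-r^2)\big)\big(1+P_2(1-r^2)\big)}{1+P_1+P_2-2r\sqrt{P_1P_2}} .
\end{equation}
The value at $r=0$ is the lower bound in Theorem~\ref{thm:known}. The derivative there is positive, so that bound is never tight. We consider three cases.

\begin{enumerate}
\item $P_1=P_2=1$. The maximizer is $r=1-1/\sqrt3$, and $C_s^f=\frac12\log\frac{8}{3\sqrt3}$, about $0.311$ bit. The bounds in Theorem~\ref{thm:known} are $0.208$ and $0.5$ bit.

\item $P_1=P$, $P_2=\kappa P$ and $P\to0$. The objective is $\frac P2[2r\sqrt\kappa-(1+\kappa)r^2]+O(P^2)$. So a fraction $\kappa/(1+\kappa)$ of the main channel's capacity can be kept secret. The value at $r=0$ is only of order $P^2$.

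\item $P_1=P$, $P_2=\kappa P$ and $P\to\infty$. Then
\begin{equation}\label{eq:high}
C_s^f=\frac12\log P+c(\kappa)+o(1),\qquad c(\kappa)=\sup_{0\le r<1}\frac12\log\frac{\kappa(1-r^2)^2}{1+\kappa-2r\sqrt\kappa}.
\end{equation}
The lower bound follows by fixing $r$. For the upper bound put $t=1-r^2$ and $a=1+\kappa-2r\sqrt\kappa\ge t$. For $r<1$, the ratio in~\eqref{eq:scalar} is at most $P\kappa t^2/a+1+\kappa$. When $\kappa=1$ the best choice is $r=1/3$, and $c(1)=\frac12\log\frac{16}{27}$. Secrecy then costs $0.377$ bit per channel use, against $0.5$ bit for independent Gaussian jamming.
\end{enumerate}

\section{Even an Open-Loop Source Suffices at High Power}\label{sec:open}

The scheme above needs the source to hear the same signal as the destination. In the scheme of~\cite{LEP} the source does not listen, and the wiretapper's noise is irrelevant. Both features can be recovered at high power. In this section the channel is scalar with $H_1=H_2=1$, and $\Var N_2=\sigma^2>0$. The wiretapper's noise $N_e$ may have any variance, including zero, and any correlation with $N_2$.

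\begin{thm}\label{thm:open}
Fix the noise law and $\kappa>0$. With $P_1=P$ and $P_2=\kappa P$,
\[
C_s^o=\frac12\log\frac{P}{\sigma^2}+c(\kappa)+o(1)\qquad(P\to\infty).
\]
\end{thm}
\begin{IEEEproof}
For the converse, let $J(i)=Z(i)+N'(i)$, where $N'$ is independent Gaussian noise of variance $\sqrt P$. Put $N_J=N_e+N'$ and $\tau^2=\Var N_J$. The message is also secret from $J^n$, so with $\Theta_1=(W,\Omega_1)$,
\[
nR-o(n)\le I(W;\Omega_2,Y_2^n|J^n)\le I(\Theta_1;Y_2^n,J^n|\Omega_2)-I(\Theta_1;J^n).
\]
Since $X_2(i)$ is a function of $(\Omega_2,Y_2^{i-1})$, the first term on the right is at most
\[
\sum_i\Big[h\big(J(i)\big|X_2(i),J^{i-1}\big)-h(N_J)+h(N_2-N_J)-h(N_2|N_J)\Big].
\]
Since $\Theta_1$ determines $X_1^n$, we have $I(\Theta_1;J^n)\ge\sum_iI(X_1(i);J(i)|J^{i-1})$. Now $I(X_1;J|X_2)-I(X_1;J)$ is the functional~\eqref{eq:FX} for the channel with output $J$. Lemma~\ref{lem:gauss} gives
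\[
C_s^o\le G\Big(\frac P{\tau^2},\frac{\kappa P}{\tau^2}\Big)+\frac12\log\frac{\Var(N_2-N_J)}{\Var(N_2|N_J)} .
\]
Both $\tau^2$ and $P/\tau^2$ tend to infinity. By~\eqref{eq:high} the first term is $\frac12\log(P/\tau^2)+c(\kappa)+o(1)$. The second is $\frac12\log(\tau^2/\sigma^2)+o(1)$.

For achievability, fix $0<r<1$. For large $P$ define $s\in(0,1)$ and $\gamma>0$ by
\[
s^2=\frac{r^2\sigma^2}{(1-r^2)P},\qquad\gamma^2=\frac{\kappa P(1-r^2)}{\sigma^2},
\]
so that $\gamma s=r\sqrt\kappa$. Only the source has layers. In block $b$ it sends $A_b=sA_{b+1}+U_b$, with $\Var A_b=P$. The destination removes its own signal to get $T_b=A_b+N_{2,b}$, and decodes $U_b$. In block $b\ge2$ it sends
\[
-\gamma(T_{b-1}-U_{b-1})=-\gamma(sA_b+N_{2,b-1}),
\]
which has power $\kappa P$. In block 1 it sends $-\gamma N_{2,0}$, where it generates $N_{2,0}\sim\mathcal N(0,\sigma^2)$ itself.

As in~\eqref{eq:sumrate}, the layer rates $I(U_b;T^b|U^{b-1})$ add up to at least $\frac L2\log(1+1/(\Lambda\sigma^2))$, where
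\begin{equation}\label{eq:lam}
\Lambda=\frac1P+\frac{s^2}{(1-s^2)\sigma^2}.
\end{equation}
Here $P\Lambda\to1/(1-r^2)$ as $P\to\infty$.

For $b\ge2$ the wiretapper receives
\[
Z_b=(1-r\sqrt\kappa)A_b-\gamma N_{2,b-1}+N_{e,b},
\]
which has variance $P(1+\kappa-2r\sqrt\kappa)+\Var N_e$. Write $N_{e,b}=\beta N_{2,b}+\tilde N_b$, with $\tilde N$ independent of $N_2$. Given $A^L$, $\tilde N^L$ and $N_{2,L}$, the map from $(N_{2,0},\dots,N_{2,L-1})$ to $Z^L$ is affine and triangular, with diagonal entries $-\gamma$. Hence $h(Z^L|A^L)\ge\frac L2\log(2\pi e\gamma^2\sigma^2)$. Together with $h(Z^L)\le\sum_bh(Z_b)$, this gives
\[
\limsup_{L\to\infty}\frac1LI(A^L;Z^L)\le\frac12\log\frac{P(1+\kappa-2r\sqrt\kappa)+\Var N_e}{\kappa P(1-r^2)} .
\]

Now apply Steps 2--4 in the proof of Lemma~\ref{lem:code}, with no index $M_2$. The leakage of the ideal system is at most $\ell I(A^L;Z^L)$. The resulting secrecy rate is at least
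\[
\frac12\log\frac{P(1-r^2)}{\sigma^2}-\frac12\log\frac{1+\kappa-2r\sqrt\kappa}{\kappa(1-r^2)}-o(1).
\]
Taking the supremum over $r$ completes the proof.
\end{IEEEproof}

A destination with more power than the source can cancel the source's signal entirely. This gives a Gaussian counterpart of the scheme in~\cite{LEP} at every power level.

\begin{prop}
If $P_2>P_1$, an open-loop source achieves the secrecy rate
\[
\frac12\log\Big(1+\frac{P_1}{\sigma^2}\Big(1-\frac{P_1}{P_2}\Big)\Big),
\]
even if the wiretapper observes $X_1+X_2$ and the noise $N_2$ exactly.
\end{prop}
\begin{IEEEproof}
Use the same layers with $P=P_1$, and choose $s$ so that $\sigma^2(1-s^2)/s^2=P_2-P_1$. Before block $b\ge2$, the destination knows $s^jA_b+N_{2,b-j}$ for $1\le j<b$. It sends the negative of the least-squares estimate $A_b+\xi_b$ of $A_b$. The error $\xi_b$ depends only on the noise, and $\Var\xi_b\to P_2-P_1$. So the destination's power tends to $P_2$, and in the ideal system the two inputs add up to $-\xi_b$.

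In block 1 the destination sends independent Gaussian noise of power $P_2$. The ideal leakage is then at most $\frac\ell2\log(1+P_1/P_2)$, for every $L$. By~\eqref{eq:lam}, $1/\Lambda=P_1(1-P_1/P_2)$. Steps 2--4 finish the proof.
\end{IEEEproof}

\section{The Channel with Many Terminals}\label{sec:many}

Let $m\ge2$ terminals, each of power $P$, share the scalar channel $Y=X_1+\dots+X_m+N$. All of them hear $Y$, and so does the wiretapper. Terminal 1 sends a confidential message to all the others.

\begin{thm}\label{thm:many}
The secrecy capacity of this channel is
\[
\frac{m}{2(m-1)}\log\big(1+Pv(m-v)\big)-\frac12\log(1+mPv),\qquad v=\frac{mP-2+\sqrt{m^2P^2+4P+4}}{2(m+1)P}.
\]
\end{thm}
\begin{IEEEproof}
Let $\Theta_k$ be the private data of terminal $k$. For each $k\ge2$, as in~\eqref{eq:db},
\[
nR-o(n)\le I(\Theta_1,\dots,\Theta_{k-1};\Theta_k|Y^n).
\]
By independence, these $m-1$ terms add up to $I(\Theta_1,\dots,\Theta_m;Y^n)-\sum_kI(\Theta_k;Y^n)$, which is at most $\sum_iF(X(i)|Y^{i-1})$. Lemma~\ref{lem:gauss} gives $(m-1)R\le G(P,\dots,P)$.

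We have seen that full power is optimal in $G$. Write $\Var\sum_jX_j=mPv$ with $0\le v\le m$, and put $c_k=\Cov(X_k,\sum_jX_j)$, so that $\sum_kc_k=mPv$. By concavity in $c_k$,
\begin{align*}
2F(K)&=\sum_k\log\big(1+mPv-c_k^2/P\big)-(m-1)\log(1+mPv)\\
&\le m\log\big(1+Pv(m-v)\big)-(m-1)\log(1+mPv),
\end{align*}
with equality for equicorrelated inputs. The derivative of the last line has the sign of $1-2v+Pv(m-(m+1)v)$. Its maximum is therefore at the stated $v$, which lies in $(0,1)$. This proves the converse.

For achievability, let $K$ be equicorrelated with this $v$. Since $0<v<1$, we have $K^{-1}=uI+w\mathbf 1\mathbf 1^T$ with $u,w>0$. Then~\eqref{eq:regen} holds with $S=sI$, $s^2=w/(w+1)$ and $D=u(1-s^2)I$.

Use the scheme of Lemma~\ref{lem:code}, in which terminal $k$ now decodes the $b$th layers of the other $m-1$ terminals jointly. It faces a symmetric memoryless multiple-access channel with independent inputs. The equal-rate point on the sum-rate face of that channel is achievable, so every $b$th layer may have any rate below
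\[
\rho_b=\frac1{m-1}I(U_b;T^b|U^{b-1},\mathbf U_k).
\]
The calculation in~\eqref{eq:sumrate} gives $(m-1)\sum_b\rho_b=\sum_tI(X_t;Y_t|X_{k,t})$. Step 3 is unchanged. In Step 4, replace $M_2$ by $(M_2,\dots,M_m)$ and use~\eqref{eq:wiretap} with $m-1$ receivers. The rate obtained is
\[
\frac m{m-1}I(X;Y|X_1)-I(X;Y)=\frac{F(K)}{m-1},
\]
which matches the converse.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We have determined the secrecy capacity of the Gaussian MIMO channel with noisy feedback when all parties hear the same signal. We have also determined it for any number of scalar terminals with equal powers. For an open-loop source and arbitrary noises, we have found it up to a vanishing term at high power. In each case the optimal inputs are correlated, and layered decoding sustains the correlation.

The problem posed in~\cite{LEP} is not settled in full. When the three noises differ, the exact capacity at finite power remains open in general, and Theorem~\ref{thm:open} does not cover a source that listens. Colored noise and many terminals with unequal powers also remain to be treated.

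\appendix[Proof of Lemma~\ref{lem:gauss}]

For $\lambda>0$ put $\cL(X)=F(X)-\lambda\cdot p(X)$ and $V(\lambda)=\sup_X\cL(X)\ge0$.

\emph{A maximizer exists.} The bound $F(X)\le I(X;Y)$ grows at most logarithmically in $\E|X|^2$. So the laws with $\cL\ge0$ have bounded second moments, locally uniformly in $\lambda$, and they form a tight family.

Let $X^{(j)}\to X$ weakly with bounded second moments. The output densities $q_j$ converge pointwise and are bounded by one. Moreover,
\[
0\le-q_j(y)\log q_j(y)\le|y|\,q_j(y)+e^{-|y|},
\]
so the tails of the entropy integrals are uniformly small. Hence $h(Y^{(j)})\to h(Y)$, and $I(X;Y)$ is continuous along the sequence. The terms $I(X_k;Y)$ and the second moments are lower semicontinuous under weak convergence. Thus $\limsup_j\cL(X^{(j)})\le\cL(X)$, and $V(\lambda)$ is attained. Every maximizer has mean zero, because $F$ is invariant under translation.

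\emph{Gaussian maximizers.} We follow the rotation argument of~\cite{GN,SGK}. Let $X'$ and $X''$ be independent maximizers, sent over independent copies of the channel. Put $X^\pm=(X'\pm X'')/\sqrt2$, and define $Y^\pm$ in the same way. Then $Y^\pm=HX^\pm+N^\pm$, where the $N^\pm$ are independent standard Gaussian vectors, independent of the inputs. Since $F(X)=\sum_kh(Y|X_k)-(m-1)h(Y)-h(N)$,
\begin{align*}
F(X')+F(X'')&=\sum_kh(Y^+,Y^-|X_k^+,X_k^-)-(m-1)h(Y^+,Y^-)-2h(N)\\
&\le F(X^+)+F(X^-|Y^+).
\end{align*}
The inequality uses $h(Y^+,Y^-|X_k^+,X_k^-)\le h(Y^+|X_k^+)+h(Y^-|X_k^-,Y^+)$. The rotation preserves each terminal's total power, so
\[
2V(\lambda)\le\cL(X^+)+\big[F(X^-|Y^+)-\lambda\cdot p(X^-)\big].
\]
The bracket is an average of $\cL$ over conditional laws, so both terms are at most $V(\lambda)$. Hence $X^+$ is a maximizer.

By iteration, the normalized sum of $2^j$ independent copies of a maximizer is a maximizer. The central limit theorem and upper semicontinuity show that $\cK(\lambda)$ is nonempty. Applying the rotation to two Gaussian maximizers shows that $\cK(\lambda)$ contains the midpoint of any two of its elements. It is also closed and bounded, hence compact and convex.

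\emph{The power constraints.} Put $\bar G=\inf_{\lambda>0}[V(\lambda)+\lambda\cdot P]$. Averaging $\cL\le V(\lambda)$ over conditional laws gives $F(X|Q)\le\bar G$ whenever $p(X)\le P$. In particular, $G(P)\le\bar G$. The maximum defining $G(P)$ is attained, by upper semicontinuity.

The function $V(\lambda)=\max_K[F(K)-\lambda\cdot p(K)]$ is convex. Locally, the maximum runs over a compact set on which $F$ is upper semicontinuous. The subdifferential of such a maximum is the convex hull of the gradients at the maximizers~\cite[Theorem D.4.4.2]{HUL}. As $\cK(\lambda)$ is convex, this subdifferential is $\{-p(K):K\in\cK(\lambda)\}$.

Fix $\eta>0$. The coercive function $V(\lambda)+\lambda\cdot P$ has a minimizer $\lambda$ on $[\eta,\infty)^m$. The optimality condition provides $K\in\cK(\lambda)$ with $p(K)\le P$, and with equality in every coordinate for which $\lambda_k>\eta$. Therefore
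\[
G(P)\ge F(K)=V(\lambda)+\lambda\cdot p(K)\ge\bar G-\eta\sum_kP_k .
\]
Letting $\eta\to0$ shows that $G(P)=\bar G$ and proves both parts.

\begin{thebibliography}{99}

\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, no. 8, 1975.

\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, 1978.

\bibitem{LH} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 4, 1978.

\bibitem{Maurer} U. M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, 1993.

\bibitem{AC} R. Ahlswede and I. Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 4, 1993.

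\bibitem{LEP} L. Lai, H. El Gamal and H. V. Poor, ``Secrecy capacity of the wiretap channel with noisy feedback,'' arXiv:0710.0865, 2007. Full version: ``The wiretap channel with feedback: Encryption over the channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 11, 2008.

\bibitem{TY} E. Tekin and A. Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 6, 2008; correction in vol. 56, no. 9, 2010.

\bibitem{PB} A. J. Pierrot and M. R. Bloch, ``Strongly secure communications over the two-way wiretap channel,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 6, no. 3, 2011.

\bibitem{EKYE} A. El Gamal, O. O. Koyluoglu, M. Youssef and H. El Gamal, ``Achievable secrecy rate regions for the two-way wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013.

\bibitem{HC} M. Hayashi and Y. Chen, ``Adaptive coding for two-way wiretap channels with one-sided strong secrecy,'' arXiv:2609.13832, 2026.

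\bibitem{HY} X. He and A. Yener, ``The role of feedback in two-way secure communications,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013; arXiv:0911.4432.

\bibitem{GBP} D. G\"und\"uz, D. R. Brown and H. V. Poor, ``Secret communication with feedback,'' in \emph{Proc. Int. Symp. Inf. Theory Appl.}, 2008.

\bibitem{HW} A. P. Hekstra and F. M. J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, no. 1, 1989.

\bibitem{GK} A. Gohari and G. Kramer, ``Dependence balance and capacity bounds for multiterminal communication and wiretap channels,'' arXiv:2009.14814.

\bibitem{GN} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 4, 2014.

\bibitem{SGK} E. Sula, M. Gastpar and G. Kramer, ``Sum-rate capacity for symmetric Gaussian multiple access channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 5, 2020; arXiv:1811.09525.

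\bibitem{Ozarow} L. H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, no. 4, 1984.

\bibitem{CL} T. M. Cover and C. S. K. Leung, ``An achievable rate region for the multiple-access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 3, 1981.

\bibitem{VP} R. Venkataramanan and S. S. Pradhan, ``A new achievable rate region for the multiple-access channel with noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 12, 2011.

\bibitem{Hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 4, 2006.

\bibitem{BL} M. R. Bloch and J. N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013.

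\bibitem{LKPS} Y. Liang, G. Kramer, H. V. Poor and S. Shamai, ``Compound wiretap channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.

\bibitem{HUL} J.-B. Hiriart-Urruty and C. Lemar\'echal, \emph{Fundamentals of Convex Analysis}. Springer, 2001.

\end{thebibliography}

\end{document}
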